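# Flips keep away from bad Gorenstein singularities: minimal models and invariance of plurigenera beyond the log canonical case

Claude

*Autonomous unpublished manuscript*

This paper has two aims. The first is to show that if a log canonical divisor is Cartier along the non-log-canonical locus and nef on that locus, then its non-nef locus avoids the locus entirely. The second is to apply this to a normal projective Gorenstein variety $X$ whose canonical divisor is big, and ample on the non-canonical locus. We prove that $X$ has a good minimal model, that its canonical ring is finitely generated, and that $h^0(X,\omega_X^m)$ is invariant under flat one-parameter deformations for $m\gg0$. The deformations need not be projective. For isolated singularities the ampleness condition is empty, and invariance holds for all $m\ge2$, however bad the singularities are.

For log canonical pairs, good minimal models are provided by [BCHM] and the recent preprints [O], [HJL]. For arbitrary pairs there is the cone theorem of Ambro and Fujino [F], but a negative curve may meet the non-lc locus, and then the program need not continue. The closest earlier result is due to Hashizume [H]. He runs the program under the global *assumption* that the non-nef locus avoids the non-lc locus. Theorem 1 shows that in index one this assumption follows from his other assumption, which concerns the non-lc locus alone. In index two this is false.

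Gorenstein surfaces were treated by Sakai [Sa]. As far as I know, finite generation was open in dimension $\ge3$ even for isolated hypersurface singularities with $K_X$ big. The case where $K_X$ is not big is not settled here.

Invariance of plurigenera in general type is due to Siu [Si] for smooth projective families, to Nakayama [N] for projective families with canonical singularities, and to Kollár [K] when only the central fibre is assumed projective. Kollár shows that it fails for a quotient singularity, and suggests that canonical singularities are the natural limit of his theorem. Theorem 3 shows that the assertion about $h^0(\omega^m)$ extends much further for Gorenstein varieties.

The method is to run Siu's induction on the divisors $A+qL$, lifting sections from the non-lc scheme at each stage. The usual vanishing theorems cannot supply these lifts, because $A+qL$ is not known in advance to be big. We use instead Ambro's Hodge-theoretic extension theorem [A], which needs no positivity.

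## 1. Preliminaries

### 1.1 Pairs

We work over $\mathbb C$. A *pair* $(X,\Delta)$ consists of a normal projective variety $X$ and an effective $\mathbb Q$-divisor $\Delta$ with $K_X+\Delta$ $\mathbb Q$-Cartier. Its non-lc and non-klt loci are written $\mathrm{Nlc}(X,\Delta)$ and $\mathrm{Nklt}(X,\Delta)$. An *integral* divisor is a Weil divisor with integer coefficients.

Given a log resolution $\pi:W\to X$, we write
$$K_W+\Theta=\pi^*(K_X+\Delta).$$
We let $\mathbf E$ be the reduced divisor formed by the components of $\Theta$ and all exceptional divisors. It has simple normal crossings (snc). Put
$$\mathcal I(\Delta)=\pi_*\mathcal O_W(\mathbf E-\lceil\Theta\rceil),\qquad \mathcal J(\Delta)=\pi_*\mathcal O_W(-\lfloor\Theta\rfloor). \tag{1.1}$$
Both divisors have non-positive coefficients along non-exceptional primes, so these sheaves are ideals. Their zero sets are $\mathrm{Nlc}(X,\Delta)$ and $\mathrm{Nklt}(X,\Delta)$ respectively. The first is the maximal non-lc ideal of [FST], and the second is the multiplier ideal.

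The restricted base locus $\mathbf B_-(L)$ of a $\mathbb Q$-Cartier divisor $L$ is the union over $q\ge1$ of the stable base loci of $A+qL$, where $A$ is any fixed ample divisor. It contains the non-nef locus of $L$.

### 1.2 Lifting sections

We use the following injectivity theorem. It is due to Ambro [A] and extends a theorem of Esnault and Viehweg.

> Let $W$ be smooth and projective. Let $\Gamma$ be a $\mathbb Q$-divisor with snc support and coefficients in $(0,1]$, and let $M\sim_{\mathbb Q}K_W+\Gamma$ be integral. If $G\ge0$ is integral and supported on $\Gamma$, then $H^i(W,\mathcal O(M))\to H^i(W,\mathcal O(M+G))$ is injective for all $i$.

For Cartier divisors the next lemma is Ambro's extension theorem [A]. We include the proof because we need it for Weil divisors, and with a specific scheme structure.

**Lemma A.** *Let $(X,\Delta)$ be a pair and let $N\sim_{\mathbb Q}K_X+\Delta$ be integral. Let $Z$ be open and closed in $\mathrm{Nlc}(X,\Delta)$, with the scheme structure given by $\mathcal I(\Delta)$. If $N$ is Cartier near $Z$, then $H^0(X,\mathcal O_X(N))\to H^0(Z,\mathcal O_Z(N))$ is surjective.*

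*Proof.* The fractional part of $\pi^*N$ is exceptional. So there is a unique integral divisor $M$ such that $M-\pi^*N$ is supported on $\mathbf E$ and
$$\Gamma=\Theta+M-\pi^*N$$
has coefficient in $(0,1]$ along every component of $\mathbf E$. Then $M\sim_{\mathbb Q}K_W+\Gamma$.

Along a non-exceptional component of $\Theta$ with coefficient $\theta>0$, the coefficient of $M-\pi^*N$ is $1-\lceil\theta\rceil\le0$. Choose an integral $G\ge0$, supported on $\mathbf E$, with $M+G\ge\lfloor\pi^*N\rfloor$. Then
$$\mathcal F:=\pi_*\mathcal O(M)\ \subset\ \mathcal O_X(N)\ \subset\ \pi_*\mathcal O(M+G).$$
Consider the maps
$$H^1(X,\mathcal F)\to H^1(W,\mathcal O(M))\to H^1(W,\mathcal O(M+G)).$$
The first is injective by the Leray spectral sequence, and the second by the injectivity theorem. Their composite factors through $H^1(X,\mathcal O_X(N))$. Hence $H^1(\mathcal F)\to H^1(\mathcal O_X(N))$ is injective, and every global section of $\mathcal O_X(N)/\mathcal F$ lifts.

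Where $N$ is Cartier we have $M=\pi^*N+\mathbf E-\lceil\Theta\rceil$, so there $\mathcal F=\mathcal I(\Delta)\otimes\mathcal O_X(N)$. Thus $Z$ is open and closed in the support of $\mathcal O_X(N)/\mathcal F$, and $\mathcal O_Z(N)$ is a direct summand of this sheaf. ∎

The corresponding statement for $\mathcal J$ is a form of Nadel vanishing.

**Lemma B.** *Let $(X,\Delta)$ be a pair and let $N$ be an integral $\mathbb Q$-Cartier divisor with $N-(K_X+\Delta)$ nef and big. Then there is a coherent subsheaf $\mathcal F\subset\mathcal O_X(N)$ with $H^1(X,\mathcal F)=0$ such that:*

- *$\mathcal F=\mathcal O_X(N)$ where the pair is klt;*
- *$\mathcal F=\mathcal J(\Delta)\otimes\mathcal O_X(N)$ where $N$ is Cartier.*

*Proof.* Put $M=\lceil\pi^*N-\Theta\rceil$ and $\mathcal F=\pi_*\mathcal O(M)$. Since $\pi_*M=N-\lfloor\Delta\rfloor$, this is a subsheaf of $\mathcal O_X(N)$. Kawamata–Viehweg vanishing gives $H^1(W,\mathcal O(M))=0$, and hence $H^1(X,\mathcal F)=0$. Over the klt locus we have $M\ge\lfloor\pi^*N\rfloor$. Where $N$ is Cartier we have $M=\pi^*N-\lfloor\Theta\rfloor$. ∎

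### 1.3 Minimal models

Let $L$ be $\mathbb Q$-Cartier. A *step of the $L$-MMP* is a diagram $X\to V\leftarrow X^+$ of birational morphisms of normal projective varieties such that $-L$ is ample over $V$, the morphism $X^+\to V$ is small, and the transform $L^+$ is $\mathbb Q$-Cartier and ample over $V$. No $\mathbb Q$-factoriality is assumed. A step preserves the sections of sufficiently divisible multiples of $L$.

We need Hashizume's theorem [H, Theorem 1.2].

> Let $(X,\Delta)$ be a pair and $H$ an ample $\mathbb Q$-divisor such that $L=K_X+\Delta+H$ is pseudoeffective. Suppose that the non-nef locus of $L$ is disjoint from $\mathrm{Nlc}(X,\Delta)$, and that $L$ is semiample on the non-lc scheme of $(X,\Delta)$. Then some finite sequence of steps of the $L$-MMP ends with a variety on which the transform of $L$ is semiample.

Here, and in Theorem 2(i), the non-lc scheme has the structure defined in [F].

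## 2. The non-nef locus and minimal models

The main case of the following theorem is $r=1$. Larger $r$ will allow fractional boundaries.

**Theorem 1.** *Let $X$ be a normal projective variety and $Z\subset X$ a closed subset. For $i=1,\dots,r$ let $(X,\Delta_i)$ be a pair, and let $L_i\sim_{\mathbb Q}K_X+\Delta_i$ be an integral divisor which is Cartier near $Z$. Suppose that $L=L_1+\dots+L_r$ is nef on $Z$, and that one of the following holds:*

*(i) $Z$ is open and closed in $\mathrm{Nlc}(X,\Delta_i)$ for every $i$;*

*(ii) $r=1$, $Z$ is open and closed in $\mathrm{Nklt}(X,\Delta_1)$, and $L$ is pseudoeffective.*

*Then there is an ample Cartier divisor $A$ such that $|A+qL|$ has no base point on $Z$ for any integer $q\ge0$.*

*Proof.* Fix a log resolution $\pi_i$ of each $(X,\Delta_i)$. Let $Z_i$ be $Z$ with the scheme structure given by $\mathcal I(\Delta_i)$ in case (i), and by $\mathcal J(\Delta_1)$ in case (ii). Read the indices modulo $r$, and put
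$$N_0=A,\qquad N_j=N_{j-1}+L_j .$$

We first choose $A$. The divisor $N_j-A$ is the sum of a non-negative multiple of $L$ and one of finitely many fixed divisors, and $L$ is nef on $Z$. Apply Fujita's vanishing theorem [L, 1.4.35] and Castelnuovo–Mumford regularity on the projective schemes $Z_i$. They give a very ample $A$ such that
$$\mathcal O_{Z_i}(N_j)\ \text{ is globally generated for all } i \text{ and all } j\ge0. \tag{2.1}$$

We prove by induction that $|N_j|$ has no base point on $Z$. This holds for $j=0$. Assume it for $j-1$. Let $U\supset Z$ be an open set on which all the $L_i$ are Cartier and $|N_{j-1}|$ is free.

*Case (i).* Let $D\in|N_{j-1}|$ be general. Then $(X,\Delta_j+D)$ is a pair, and
$$N_j\sim_{\mathbb Q}K_X+\Delta_j+D .$$
By Bertini's theorem, over $U$ the divisor $\pi_j^*D$ is smooth and transversal to every stratum of $\mathbf E$. We may therefore choose a log resolution of $(X,\Delta_j+D)$ which agrees with $\pi_j$ over $U$.

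Over $U$, adding $D$ adds the same reduced divisor $\pi_j^*D$ to $\mathbf E$ and to $\lceil\Theta\rceil$. So (1.1) gives
$$\mathcal I(\Delta_j+D)|_U=\mathcal I(\Delta_j)|_U .$$
Hence $Z_j$ is an open and closed subscheme of the scheme defined by $\mathcal I(\Delta_j+D)$, whatever the singularities of $D$ outside $U$ may be. By Lemma A, all sections of $\mathcal O_{Z_j}(N_j)$ lift to $X$. By (2.1), $|N_j|$ has no base point on $Z$.

*Case (ii).* Now $N_{j-1}=A+(j-1)L$ is big. Write $N_{j-1}\sim_{\mathbb Q}H+E$ with $H$ ample and $E\ge0$. Take a log resolution of $(X,\Delta_1+E)$, and then a general $D\in|N_{j-1}|$. For a small rational $\delta>0$ put
$$\Delta'=\Delta_1+\delta E+(1-\delta)D .$$
Over $U$, neither added term changes $\lfloor\Theta\rfloor$. So $\mathcal J(\Delta')|_U=\mathcal J(\Delta_1)|_U$.

Moreover $N_j-(K_X+\Delta')\sim_{\mathbb Q}\delta H$ is ample. Lemma B gives $\mathcal F\subset\mathcal O_X(N_j)$ with $H^1(\mathcal F)=0$, and $\mathcal O_{Z_1}(N_j)$ is a direct summand of the quotient. Its sections therefore lift, and (2.1) again completes the induction.

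Finally, $N_{qr}=A+qL$. ∎

**Corollary 1.1.** *In the situation of Theorem 1, $\mathbf B_-(L)\cap Z=\emptyset$, and no curve $C$ with $L\cdot C<0$ meets $Z$. If $Z\ne\emptyset$, then $L$ is pseudoeffective.*

*Proof.* The first and last assertions are immediate. If $C$ passes through $z\in Z$, then some member of $|A+qL|$ misses $z$, so $(A+qL)\cdot C\ge0$. Let $q\to\infty$. ∎

**Corollary 1.2.** *Let $X$ be smooth and projective. Let $\Delta\ge0$ be a $\mathbb Q$-divisor with snc support and no coefficient in the open interval $(1,2)$. Put $Z=\mathrm{Nlc}(X,\Delta)$. Then $\mathbf B_-(K_X+\Delta)$ is disjoint from $Z$ if and only if $K_X+\Delta$ is nef on $Z$.*

*Proof.* Every negative curve lies in $\mathbf B_-$, which gives one direction. For the other, choose $r$ with $r\Delta$ integral and put
$$\Delta_i=\lfloor i\Delta\rfloor-\lfloor(i-1)\Delta\rfloor,\qquad i=1,\dots,r .$$
A coefficient $\le1$ of $\Delta$ gives a coefficient $0$ or $1$ of $\Delta_i$, and a coefficient $\ge2$ gives a coefficient $\ge2$. So $\mathrm{Nlc}(X,\Delta_i)=Z$ for every $i$. Since $\sum_i(K_X+\Delta_i)=r(K_X+\Delta)$, Corollary 1.1 applies. ∎

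**Theorem 2.** *Let $(X,\Delta)$ be a pair and $L$ an integral $\mathbb Q$-Cartier divisor. Assume one of the following:*

*(i) $L-(K_X+\Delta)$ is ample, $Z=\mathrm{Nlc}(X,\Delta)$ is non-empty, and $L$ is Cartier near $Z$ and semiample on the non-lc scheme;*

*(ii) $L\sim_{\mathbb Q}K_X+\Delta$ is big, $Z=\mathrm{Nklt}(X,\Delta)$, and $L$ is Cartier near $Z$ and ample on $Z$.*

*Then there is a finite sequence of steps of the $L$-MMP, each an isomorphism near $Z$, after which $L$ is semiample. In particular $\bigoplus_{m\ge0}H^0(X,\mathcal O_X(mL))$ is finitely generated.*

*Proof.* In case (i), put $H=L-(K_X+\Delta)$. Let $H'$ be $1/k$ times a general member of $|kH|$, with $k$ large and divisible. Then $\mathrm{Nlc}(X,\Delta+H')=Z$. By Corollary 1.1, $L$ is pseudoeffective and its non-nef locus avoids $Z$. So Hashizume's theorem applies.

In case (ii), Corollary 1.1 again shows that the non-nef locus of $L$ avoids $Z$. Write $L\sim_{\mathbb Q}H+E$ with $H$ ample and $E\ge0$. For small rational $\varepsilon>0$ the pair $(X,\Delta+\varepsilon E)$ is klt outside $Z$. Its non-lc scheme is thus supported in $Z$, and $L$ is ample on it. Hashizume's theorem applies to
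$$K_X+(\Delta+\varepsilon E)+\varepsilon H\sim_{\mathbb Q}(1+\varepsilon)L .$$

In both cases we obtain a finite sequence of steps ending with a semiample divisor. Suppose that the first $k$ steps are isomorphisms near $Z$. Then the hypotheses of Theorem 1 hold on the resulting variety, for the transform of $\Delta+H'$ in case (i) and of $\Delta$ in case (ii). By Corollary 1.1, no curve contracted at the next step meets $Z$. So that step is also an isomorphism near $Z$.

A Veronese subring of the section ring of $L$ is therefore the section ring of a semiample divisor, and is finitely generated. The section ring is a domain, so it is finitely generated too. ∎

## 3. The Gorenstein case

Let $X$ now be a normal projective Gorenstein variety. Its discrepancies are integers, so $\mathrm{Nklt}(X,0)$ is the locus of non-canonical singularities. We denote this locus by $Z$ and give it the scheme structure defined by $\mathcal J(0)$.

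**Theorem 3.** *Suppose that $K_X$ is big, and ample on $Z$.*

*(i) A finite sequence of steps of the $K_X$-MMP, each an isomorphism near $Z$, makes the canonical divisor semiample. The ring $\bigoplus_m H^0(X,\omega_X^m)$ is finitely generated.*

*(ii) Let $g:\mathcal X\to\mathbb D$ be a flat proper morphism from a complex space to a disc, with central fibre $X$. Let $m\ge2$ satisfy $H^1(Z,\omega_X^m|_Z)=0$. Then every section of $\omega_X^m$ extends to a section of $\omega_{\mathcal X/\mathbb D}^m$ near $X$, and $h^0(X_t,\omega_{X_t}^m)$ is constant for $t$ near $0$.*

The condition on $m$ holds for all $m\gg0$, by Serre vanishing.

*Proof.* Part (i) is Theorem 2(ii) with $\Delta=0$.

For (ii) we carry the steps in (i) along the family. This is Kollár's method [K, §2]. It applies here because the steps avoid $Z$. We shrink $\mathbb D$ freely and use the following four results, all of which are stated in [K, §2].

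(a) If the central fibre of a flat family over $\mathbb D$ has a canonical singularity at $x$, then the canonical divisor of the total space is $\mathbb Q$-Cartier near $x$.

(b) If $\varphi_0:X\to V$ is a birational contraction with $R^1\varphi_{0*}\mathcal O_X=0$, then it extends to a contraction $\varphi:\mathcal X\to\mathcal V$, where $\mathcal V$ is flat over $\mathbb D$ with central fibre $V$ [KM, 11.4].

(c) Let $\rho:Y\to S$ be a projective bimeromorphic morphism of complex spaces, with $Y$ smooth and $S$ normal. Let $D\subset Y$ be a smooth non-exceptional divisor. Then $\rho_*\omega_Y^k(kD)\to\rho_*\omega_D^k$ is surjective for all $k\ge1$ [N, VI.3.8].

(d) Let $\rho:Y\to S$ be a proper morphism of normal complex spaces and $\mathcal M$ a line bundle on $Y$. If the restriction of $\bigoplus_k\rho_*\mathcal M^k$ to a compact analytic subspace of $S$ is finitely generated, then the algebra itself is finitely generated near that subspace.

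*Step 1: the set-up.* Call a flat proper family $\mathcal X\to\mathbb D$ *admissible* if its central fibre $X$ is normal and projective, agrees with the given variety near $Z$, and is canonical outside $Z$. The given family is admissible.

The total space of an admissible family is normal, and is Gorenstein near $Z$. By (a), $K_{\mathcal X}$ is $\mathbb Q$-Cartier. We use the coordinate $t$ on $\mathbb D$ to identify $\omega_{\mathcal X}$, $\omega_{\mathcal X}(X)$ and $\omega_{\mathcal X/\mathbb D}$, and we write $\omega^{[k]}$ for reflexive powers.

*Step 2: local extension.* Let $\mathcal X$ be admissible. Let $\varphi:\mathcal X\to\mathcal V$ be a projective bimeromorphic morphism over $\mathbb D$, with $\mathcal V$ normal. Assume that $\varphi$ induces a birational contraction $\varphi_0:X\to V$ of the central fibres, and that $\varphi$ is an isomorphism near $Z$. We claim that for every $k\ge1$ the sequence
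$$0\to\varphi_*\omega_{\mathcal X}^{[k]}\xrightarrow{\ t\ }\varphi_*\omega_{\mathcal X}^{[k]}\to\varphi_{0*}\omega_X^{[k]}\to0 \tag{3.1}$$
is exact.

A section of $\omega_{\mathcal X}^{[k]}$ which vanishes on $X$ is divisible by $t$, by reflexivity. So only surjectivity needs proof. Near $\varphi(Z)$ it is clear, because there $\varphi$ is an isomorphism and $\omega_{\mathcal X}$ is invertible.

At the other points of $V$, take a projective resolution $Y\to\mathcal X$ on which the strict transform $D$ of $X$ is smooth. Let $\rho:Y\to\mathcal V$ be the composite. Over these points $X$ is canonical, so
$$\rho_*\omega_D^k=\varphi_{0*}\omega_X^{[k]} .$$
Also $\rho_*\omega_Y^k(kD)\subset\varphi_*\omega_{\mathcal X}^{[k]}(kX)$. Surjectivity now follows from (c).

*Step 3: extending one step of the MMP.* Let $\mathcal X$ be admissible, and let $X\xrightarrow{\varphi_0}V\leftarrow X^+$ be a step of the $K_X$-MMP which is an isomorphism near $Z$.

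Near the exceptional locus, $X$ is canonical and $-K_X$ is $\varphi_0$-ample. Hence $R^1\varphi_{0*}\mathcal O_X=0$ by relative Kawamata–Viehweg vanishing, and (b) gives $\varphi:\mathcal X\to\mathcal V$. The space $\mathcal V$ is normal because $V$ is. By flatness, $\varphi$ is an isomorphism over a neighbourhood of each point of $V$ over which $\varphi_0$ is one. In particular $\varphi$ is bimeromorphic, and is an isomorphism near $Z$. It is projective because $-K_{\mathcal X}$ is $\varphi$-ample. So (3.1) holds.

Choose $e>0$ with $eK_{\mathcal X}$ Cartier, and put $\mathcal R=\bigoplus_k\varphi_*\omega_{\mathcal X}^{[ek]}$. By (3.1),
$$\mathcal R/t\mathcal R=\bigoplus_k\varphi_{0*}\omega_X^{[ek]} .$$
This algebra is finitely generated, and its $\mathrm{Proj}$ is $X^+$. By (d), $\mathcal R$ is finitely generated. It has no $t$-torsion, so $\mathcal X^+=\mathrm{Proj}_{\mathcal V}\,\mathcal R$ is flat and proper over $\mathbb D$, with central fibre $X^+$. Discrepancies do not decrease in a step, so $\mathcal X^+$ is admissible.

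Next we check that the extension property passes back from $\mathcal X^+$ to $\mathcal X$. A section $s$ of $\omega_X^{[m]}$ determines a section $s^+$ of $\omega_{X^+}^{[m]}$, since $X\dashrightarrow X^+$ extracts no divisor. Suppose that $s^+$ extends to a section $S^+$ on $\mathcal X^+$.

Regard $S^+$ as a meromorphic $m$-canonical form $S$ on $\mathcal X$. We may assume $S\ne0$. The push-forward of $\mathrm{div}(S)$ to $\mathcal V$ is effective, and $-\mathrm{div}(S)\sim-mK_{\mathcal X}$ is $\varphi$-ample. By the negativity lemma, $\mathrm{div}(S)\ge0$. So $S$ is a section of $\omega_{\mathcal X}^{[m]}$. It agrees with $s$ on a dense open subset of $X$, and therefore extends $s$.

*Step 4: the minimal model.* By (i) and Step 3, it suffices to extend sections for an admissible family with $K_X$ nef and big. Apply Lemma B with $\Delta=0$ and $N=mK_X$, where $m\ge2$. It gives an exact sequence
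$$0\to\mathcal F\to\omega_X^{[m]}\to\omega_X^m|_Z\to0,\qquad H^1(X,\mathcal F)=0 .$$
The right-hand term is the same as on the original variety, so its $H^1$ vanishes by hypothesis. Hence $H^1(X,\omega_X^{[m]})=0$.

By (3.1) with $\varphi$ the identity, multiplication by $t$ is then surjective on the finitely generated module $(R^1g_*\omega_{\mathcal X}^{[m]})_0$. This module therefore vanishes, and every section of $\omega_X^{[m]}$ extends.

Return to the original family. There $\omega_{\mathcal X/\mathbb D}$ is invertible and restricts to $\omega_{X_t}$ on each fibre. Extensions of a basis of $H^0(X,\omega_X^m)$ remain linearly independent on nearby fibres. So $h^0(\omega_{X_t}^m)\ge h^0(\omega_X^m)$, and upper semicontinuity gives equality. ∎

If $Z$ is finite, both conditions on $Z$ are automatic.

**Corollary 3.1.** *Let $X$ be a normal projective Gorenstein variety with $K_X$ big and only finitely many non-canonical points, for example with isolated singularities. Then $X$ has a good minimal model and a finitely generated canonical ring. For every $m\ge2$, the number $h^0(\omega^m)$ is locally constant in every flat proper deformation of $X$ over a disc.*

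*Remarks.* 1. The Cartier hypothesis in Theorem 1 cannot be weakened to index two. Let $C$ be a smooth curve of genus $\ge2$, and let $X$ be the normal projective cone over $(C,2K_C)$, with divisor at infinity $H$. The non-lc locus is the vertex, and $2K_X\sim-H$ is Cartier. Thus $K_X$ is nef on the non-lc locus but is not pseudoeffective.

Likewise, the pairs $(\mathbb P^1,\theta p)$ with $1<\theta<2$ show that the excluded interval in Corollary 1.2 cannot be shortened. The pair $(\mathbb P^1,p)$ shows that pseudoeffectivity must be assumed in Theorem 1(ii).

2. In Theorem 2(ii), "ample on $Z$" cannot be replaced by "nef on $Z$". Take Zariski's example [Z]: blow up twelve very general points of a smooth plane cubic. Let $C$ be the strict transform of the cubic, $H$ the class of a line, and $Q$ a general conic. Then
$$L=C+H\sim_{\mathbb Q}K_X+2C+\tfrac12Q$$
is nef and big, and the non-klt locus is $C$. But $L|_C$ has degree zero and infinite order, and the section ring of $L$ is not finitely generated.

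3. Theorem 3 concerns sections of $\omega_X^m$. The plurigenera of a resolution can certainly change when a non-canonical point is smoothed. Kollár's theorem also asserts that the nearby fibres are projective, and we make no such claim. Under the hypotheses of Theorem 3 they are Moishezon, since the sections defining a birational pluricanonical map extend.
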